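\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gep}{\varepsilon}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of universality for complex GMC]{A short proof of
universality for subcritical Complex Gaussian Multiplicative Chaos}
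\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Lacoin's theorem stating that, in
the whole subcritical phase, the complex exponential of a mollified
$\log$-correlated Gaussian field has a limit which does not depend on the
mollifier. One argument covers $e^{\gamma X}$ with $\gamma\in\bbC$,
$e^{\alpha X+i\beta Y}$ with $X$ and $Y$ independent, and convergence in
negative Sobolev spaces. It uses no decomposition of the field, no martingale,
no chaining and no result on the real chaos. As a consequence, the Sobolev
regularity of the covariance required by earlier proofs for $e^{\gamma X}$ can
be replaced by continuity. The main new step is to add independent Gaussian
noise to the variables which define the truncation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Universality for the real chaos}

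Let $X$ be a centered Gaussian field on an open set $\cD\subset\bbR^d$ with
covariance
\begin{equation}\label{kernel}
 K(x,y)=\log\frac1{|x-y|}+L(x,y),\qquad L \text{ continuous on }\cD^2 .
\end{equation}
Such a field has no pointwise values. Its exponential $e^{\gamma X}$, the
Gaussian multiplicative chaos (GMC) of Kahane \cite{Kah}, must therefore be
defined by regularizing $X$, normalizing the exponential and passing to the
limit. One speaks of \emph{universality} when the outcome does not depend on
the regularization. For real $\gamma$ with $|\gamma|<\sqrt{2d}$, universality
among convolution approximations was proved in law by Robert and Vargas
\cite{RV}, and in probability by Shamov \cite{Sha} and Berestycki \cite{Ber}.
The last two works need no regularity of $L$ beyond \eqref{kernel}.

\subsection{The complex case}

There are two usual complex versions of the chaos. The first is
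$e^{\gamma X}$ with $\gamma=\alpha+i\beta$, constructed for
$L\in H^s_{\mathrm{loc}}(\cD^2)$, $s>d$, by Junnila, Saksman and Webb
\cite{JSW}. The second is $e^{\alpha X+i\beta Y}$ with $Y$ an independent copy
of $X$, studied by Lacoin, Rhodes and Vargas \cite{LRV}. Lacoin \cite{Lac}
proved universality for both in the whole subcritical phase, with two separate
arguments. For $e^{\gamma X}$ he assumes the above Sobolev condition, in order
to use the theorem of \cite{JSW} which splits $X$ locally into a regular field
and a sum of independent fields with shrinking correlation length.

Two other proofs have appeared since for $e^{\gamma X}$. The one in
\cite{Lac2}, which is much shorter than the original, applies It\^o calculus
and the Burkholder--Davis--Gundy inequality to a martingale approximation.
Jego \cite{Jeg} expands the chaos in power series around real values of
$\gamma$. Both treat a special class of fields first, and reach general ones
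through the decomposition theorem of \cite{JSW}.

The proof given here works directly with the field $X$. Outside the $\bbL_2$
region, all it asks of the covariance is that $L$ be locally bounded. It
consists of one union bound and one truncated second moment, which give a tail
estimate, followed by an application of Vitali's theorem on holomorphic
functions.

\section{Setup and results}

\subsection{The field and its mollifications}

We fix a positive definite kernel $K$ of the form \eqref{kernel}. The field
$X$ is the centered Gaussian process, indexed by bounded measurable functions
with compact support in $\cD$, such that
\[
 \bbE[\langle X,\varphi\rangle\langle X,\psi\rangle]
 =\int_{\cD^2}K(x,y)\varphi(x)\psi(y)\,\dd x\,\dd y ,
\]
and $Y$ is an independent copy of $X$. A \emph{mollifier} is a smooth
probability density $\theta$ supported in the unit ball. We write
$\theta_\gep=\gep^{-d}\theta(\cdot/\gep)$ and let $\cD_\gep$ be the set of
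points at distance more than $2\gep$ from $\bbR^d\setminus\cD$. For
$x\in\cD_\gep$ we set
\[
 X_\gep(x):=\langle X,\theta_\gep(x-\cdot)\rangle,\qquad
 K_\gep(x):=\bbE[X_\gep(x)^2],
\]
and define $Y_\gep$ likewise. These fields have smooth covariances, and we use
their continuous versions.

\subsection{The two models and the subcritical phase}

Let $\nu(\dd x)=\varrho(x)\dd x$ with $\varrho$ bounded and measurable. For
$\alpha,\beta\in\bbR$, $\gamma=\alpha+i\beta$ and $f\in C_c(\cD)$, set
\begin{align*}
 M^{(\gamma)}_\gep(f)&:=\int_{\cD_\gep}
 e^{\gamma X_\gep(x)-\frac{\gamma^2}2K_\gep(x)}f(x)\,\nu(\dd x),\\
 M^{(\alpha,\beta)}_\gep(f)&:=\int_{\cD_\gep}
 e^{\alpha X_\gep(x)+i\beta Y_\gep(x)-\frac{\alpha^2-\beta^2}2K_\gep(x)}
 f(x)\,\nu(\dd x).
\end{align*}
The subcritical phase is
\[
 \cP_{\mathrm{sub}}:=\{\alpha^2+\beta^2<d\}\cup
 \big\{\sqrt{d/2}<|\alpha|<\sqrt{2d},\ |\alpha|+|\beta|<\sqrt{2d}\big\}.
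\]

\subsection{Results}

The following two statements contain Theorems 2.1, 2.2 and 2.3 of \cite{Lac}.
The only assumption on $K$ is \eqref{kernel}.

\begin{theorem}\label{main}
Let $(\alpha,\beta)\in\cP_{\mathrm{sub}}$ and $f\in C_c(\cD)$. As $\gep\to0$,
both $M^{(\gamma)}_\gep(f)$ and $M^{(\alpha,\beta)}_\gep(f)$ converge in
$\bbL_p$ for some $p>1$, hence in $\bbL_1$ and in probability. The limits are
the same for all mollifiers.
\end{theorem}

\begin{theorem}\label{distrib}
Let $(\alpha,\beta)\in\cP_{\mathrm{sub}}$ and $u>d/2$. As $\gep\to0$, the
random distributions $M^{(\gamma)}_\gep$ and $M^{(\alpha,\beta)}_\gep$ converge
in probability in $H^{-u}_{\mathrm{loc}}(\cD)$. The limits are the same for
all mollifiers.
\end{theorem}

We obtain them as special cases of one statement. For a centered complex
Gaussian variable $G$, let $\cE(G):=e^{G-\frac12\bbE[G^2]}$. Let $\cH$ be a
separable complex Hilbert space, with norm $\|\cdot\|$ and with scalar product
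$(\cdot,\cdot)$ linear in the first variable. Given $\bg=(g_1,g_2)\in\bbC^2$
and a bounded measurable $f:\cD\to\cH$ with compact support, set
\[
 Z:=g_1X+g_2Y,\qquad Z_\gep:=g_1X_\gep+g_2Y_\gep,\qquad
 M^{\bg}_\gep(f):=\int_{\cD_\gep}\cE(Z_\gep(x))f(x)\,\dd x .
\]
The two models correspond to $\bg=(\alpha+i\beta,0)$ and
$\bg=(\alpha,i\beta)$. Finally, with $|\cdot|$ the Euclidean norm, let
\begin{equation}\label{zeta}
 \zeta_p(\bg):=d(p-1)-\frac p2\Big[(p-1)|\Re\bg|^2+|\Im\bg|^2\Big].
\end{equation}

\begin{theorem}\label{general}
If $p\in(1,2)$ and $\zeta_p(\bg)>0$, then $M^{\bg}_\gep(f)$ converges in
$\bbL_p(\bbP;\cH)$ as $\gep\to0$, and the limit does not depend on the
mollifier.
\end{theorem}

\begin{rem}
The choice $\bg=(\alpha+ir\beta,\,i\beta\sqrt{1-r^2})$, $r\in[-1,1]$, covers
real and imaginary parts with correlation $r$.
\end{rem}

\subsection{Related work and origin of the ideas}

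Truncating the second moment by a barrier at all scales is the method of
\cite{Ber}. We take three ideas from \cite{Lac}, which is the closest work to
ours: to place the barrier so high that it is typically never reached, to
expand the indicator of the barrier event according to the first violation
beyond the scale $|x-y|$, and to condition the oscillating exponential before
taking its modulus. The condition $\zeta_p>0$ is the known $\bbL_p$ condition,
see \cite{JSW} and \cite[Theorem 3]{JSV}. Holomorphic dependence on the
parameter is a standard tool in the subject \cite{JSW,Jeg}, and the reduction
of the vector-valued Vitali theorem to the scalar one is classical (see
\cite{AN} for general statements).

The ingredient which we believe to be new is Lemma \ref{decouple}. In
\cite{Lac}, conditional expectations are computed using the independence of
the increments of the field, and this is why a decomposition is needed. For a
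general kernel, increments are uncorrelated only up to bounded errors. We add
to each barrier variable its own independent noise, and cancel these errors
\emph{exactly} by a small linear combination of the noises. This frees us to
put the barrier on plain averages over dyadic cubes, whose maximum is
controlled by a union bound.

We only consider the open set $\cP_{\mathrm{sub}}$. The results of \cite{Lac2}
on its boundary are not recovered.

\subsection{Organization of the paper}

Section \ref{secL2} gathers two elementary Gaussian facts and treats the
$\bbL_2$ region. Theorem \ref{general} is proved in Section \ref{secproof},
and Theorems \ref{main} and \ref{distrib} are deduced from it in Section
\ref{secend}. A routine covariance estimate is checked in the appendix.

\medskip

\noindent{\bf Conventions.} Cover the support of $f$ by finitely many disjoint
half-open cubes of side $\ell$ whose closures lie in $\cD_\ell$. The change of
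variables $x\mapsto x_0+\ell x$ preserves the form \eqref{kernel} and turns
$\gep$ into $\gep/\ell$. By linearity we may thus assume in Sections
\ref{secL2} and \ref{secproof} that
\[
 f=0\text{ outside }I:=[0,1)^d,\qquad \|f(x)\|\le1,\qquad
 \overline I\subset\cD_1,\qquad \gep\in(0,1).
\]
Then $L$ is bounded on $J^2$, where $J$ is the closed $1$-neighborhood of $I$.
Constants may depend on $d$, on this bound and on the mollifiers. We use
$\|\cdot\|_p$ for the norm of $\bbL_p(\bbP;\cH)$ and omit $f$ from the
notation.

\section{Gaussian preliminaries and the $\bbL_2$ region}\label{secL2}

All Gaussian variables below are centered and jointly Gaussian unless stated
otherwise. We have $\bbE[\cE(G)]=1$, $\overline{\cE(G)}=\cE(\overline G)$, and
\begin{equation}\label{wick}
 \cE(G)\cE(G')=e^{\bbE[GG']}\cE(G+G'),\qquad
 \bbE\big[|\cE(G)|^2\big]=e^{\bbE[|G|^2]} .
\end{equation}

\begin{lemma}\label{samecov}
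Let $U=(U_i)$ be a finite real Gaussian vector and $G,G'$ complex Gaussian
variables with $\bbE[GU_i]=\bbE[G'U_i]$ for all $i$. Then
$\bbE[\cE(G)\,|\,U]=\bbE[\cE(G')\,|\,U]$.
\end{lemma}

\begin{proof}
The variables $G$ and $G'$ have the same orthogonal projection $P$ on the
complex span of the $U_i$. As $G-P$ is independent of $U$, we have
$\cE(G)=\cE(P)\cE(G-P)$ and $\bbE[\cE(G)\,|\,U]=\cE(P)$. The same holds for
$G'$.
\end{proof}

Fix $A\ge\sqrt d$. We call \emph{$(x,r)$-bump} a probability density bounded by
$Ar^{-d}$ and supported in the points of $J$ within distance $Ar$ of $x$. For
$x\in I$ and $A$ large enough, $\theta_\gep(x-\cdot)$ is an $(x,\gep)$-bump,
and the uniform density on a cube of side $r$ such that
$x\in Q\subset I$, $Q$ denoting the cube, is an $(x,r)$-bump.

\begin{lemma}\label{cov}
There is a constant $C$ such that, for every $(x,r)$-bump $\varphi$ and every
$(y,r')$-bump $\psi$,
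\[
 \Big|\bbE[\langle X,\varphi\rangle\langle X,\psi\rangle]
 -\log\frac1{|x-y|\vee r\vee r'}\Big|\le C .
\]
\end{lemma}

This standard estimate is proved in Appendix \ref{appcov}. In what follows,
$\theta'$ is a second mollifier, possibly equal to $\theta$, and $X'_\gep$,
$M'^{\,\bg}_\gep$ are the corresponding objects.

\begin{proposition}\label{L2}
If $|\bg|^2<d$, then $\|M^{\bg}_\gep-M'^{\,\bg}_{\gep'}\|_2\to0$ as
$\gep,\gep'\to0$.
\end{proposition}

\begin{proof}
By \eqref{wick},
\[
 \bbE\big[(M^{\bg}_\gep,M'^{\,\bg}_{\gep'})\big]
 =\int_{I^2}e^{|\bg|^2\bbE[X_\gep(x)X'_{\gep'}(y)]}\,(f(x),f(y))\,\dd x\,\dd y .
\]
For $x\ne y$ the covariance in the exponent tends to $K(x,y)$, by continuity.
By Lemma \ref{cov}, the integrand is dominated by $C|x-y|^{-|\bg|^2}$. The
integral therefore has a finite limit, which is the same for every pair of
mollifiers. The four terms in the expansion of
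$\|M^{\bg}_\gep-M'^{\,\bg}_{\gep'}\|^2_2$ thus cancel in the limit.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{secproof}

\subsection{The strategy: reduction to a tail bound}

Outside the $\bbL_2$ region we never compare two approximations. We only prove
the following bound, which involves one value of $\gep$ and one mollifier.

\begin{proposition}\label{tail}
Given $p\in(1,2)$ and $\delta>0$, there is a constant $C$ such that for all
$\bg$ with $\zeta_p(\bg)>\delta$, all $\gep\in(0,1)$ and all $h>0$,
\[
 \bbP\big[\|M^{\bg}_\gep\|>h\big]\le Ch^{-p}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{general} from Proposition \ref{tail}]
Choose $q\in(p,2)$ and $\delta>0$ such that $\zeta_q(\bg)>\delta$. Since
$\zeta_q$ is a constant minus a nonnegative quadratic form, the set
$\Lambda:=\{z\in\bbC:\zeta_q(z\bg)>\delta\}$ is open, convex, and contains $0$
and $1$. Take any two sequences $\gep_k,\gep'_k\to0$ and set
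\[
 F_k(z):=M^{z\bg}_{\gep_k}-M'^{\,z\bg}_{\gep'_k}.
\]
Proposition \ref{tail}, applied with exponent $q>p$, shows that
$\|F_k(z)\|_p$ is bounded uniformly in $k$ and $z\in\Lambda$. By Proposition
\ref{L2}, $\|F_k(z)\|_p\to0$ for $z$ near $0$.

Pick $\xi_k$ in the unit ball of $\bbL_{p/(p-1)}(\bbP;\cH)$ such that
$\bbE[(F_k(1),\xi_k)]=\|F_k(1)\|_p$, and let $u_k(z):=\bbE[(F_k(z),\xi_k)]$.
Each $u_k$ is entire by the theorems of Fubini and Morera, since for fixed
$\gep$ the moments of $\cE(zZ_\gep(x))$ are bounded for $x\in I$ and $z$ in a
compact set. As $|u_k(z)|\le\|F_k(z)\|_p$, the sequence $(u_k)$ is uniformly
bounded on $\Lambda$ and tends to $0$ near the origin. By Vitali's theorem it
tends to $0$ on all of $\Lambda$. In particular $\|F_k(1)\|_p=u_k(1)\to0$.
With $\theta'=\theta$, this says that $(M^{\bg}_\gep)$ is Cauchy. With
$\theta'$ arbitrary, it says that the limits agree.
\end{proof}

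For the rest of the section we fix $p$, $\delta$, $\bg$, $\gep$ and $h$ as in
Proposition \ref{tail}, and write $\alpha=|\Re\bg|$, $\beta=|\Im\bg|$. Note
that $\zeta_p(\bg)>\delta$ forces $|\bg|^2<2d$ and $\delta<d$. Constants $C$
may depend on $p$, $\delta$ and on the parameter $\sigma$ introduced below, but
on none of $\bg,\gep,h$, the points or the scales. The symbol $O(1)$ denotes a
deterministic quantity bounded by a constant which, moreover, does not depend
on $\sigma$.

\subsection{A noisy truncation}

Let $n\ge0$ be the integer such that $2^{-n-1}<\gep\le2^{-n}$. We consider the
half-open dyadic cubes $Q\subset I$ of side $2^{-k}$, $0\le k\le n$. Let $X_Q$
and $Z_Q$ be the averages of $X$ and $Z$ over $Q$. Enlarging the probability
space, let $(N_Q)$ be independent standard real Gaussian variables,
independent of $(X,Y)$. Given $\sigma>0$, define
\[
 m_Q:=|Q|\,|\cE(Z_Q)|,\qquad w_Q:=m_Q\,e^{\sigma N_Q}.
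\]
We let $Q_k(x)$ be the cube of side $2^{-k}$ containing $x$, and write
$X_k(x)$, $Z_k(x)$, $N_k(x)$, $m_k(x)$, $w_k(x)$ for the variables attached to
it. The truncation discards the cubes of weight larger than $h$:
\[
 \chi_k(x):=\ind_{\{w_i(x)\le h\text{ for all }0\le i\le k\}},\qquad
 \widetilde M:=\int_I\cE(Z_\gep(x))\chi_n(x)f(x)\,\dd x .
\]

Given $x,y\in I$, let $s=s(x,y)$ be the largest integer in $[0,n]$ such that
$|x-y|\le\sqrt d\,2^{-s}$. By Lemma \ref{cov}, for $0\le i,k\le n$,
\begin{equation}\label{tree}
\begin{split}
 \bbE[X_i(x)X_k(x)]&=(i\wedge k)\log2+O(1),\\
 \bbE[X_i(x)X_k(y)]&=(i\wedge k\wedge s)\log2+O(1),
\end{split}
\end{equation}
and this remains true if $X_n$ is replaced by $X_\gep$ in either or both
factors. We use nothing else about the covariance.

For $t\ge0$, say that a real (non-centered) Gaussian variable $W$ is \emph{of
level $t$} if
\[
 \bbE[W]=-\Big(d+\frac{\alpha^2-\beta^2}2\Big)t\log2+O(1),\qquad
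 \mathrm{Var}(W)=\alpha^2t\log2+O(1).
\]
The definition \eqref{zeta} is made so that, in this case,
\begin{equation}\label{level}
 \bbE[e^{pW}]\le C\,2^{-(d+\zeta_p(\bg))t}\le C\,2^{-(d+\delta)t}.
\end{equation}
For instance
\begin{equation}\label{logm}
 \log m_k(x)=\Re Z_k(x)-dk\log2-\frac{\alpha^2-\beta^2}2\,\bbE[X_k(x)^2]
\end{equation}
is of level $k$, because $\Re Z$ has the law of $\alpha X$.

\begin{proposition}\label{twopoint}
One can choose $\sigma$, depending on $\delta$ but not on $\bg,\gep,h$, so that
for all $x\neq y$ in $I$,
\[
 \Big|\bbE\Big[\cE(Z_\gep(x))\,\overline{\cE(Z_\gep(y))}\,
 \chi_n(x)\chi_n(y)\Big]\Big|\le C\,h^{2-p}\,|x-y|^{\delta/2-d}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{tail} from Proposition \ref{twopoint}]
We have $\widetilde M=M^{\bg}_\gep$ unless $w_Q>h$ for some cube $Q$. By a
union bound and \eqref{level},
\[
 \bbP[\widetilde M\ne M^{\bg}_\gep]\le h^{-p}\sum_Q\bbE[w_Q^p]
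 \le Ch^{-p}\sum_{k\ge0}2^{dk}\,2^{-(d+\delta)k}\le Ch^{-p}.
\]
Integrating Proposition \ref{twopoint} over $I^2$ gives
$\bbE[\|\widetilde M\|^2]\le Ch^{2-p}$. Hence
$\bbP[\|\widetilde M\|>h]\le Ch^{-p}$ by Markov's inequality.
\end{proof}

\subsection{Removing the fine scales}

We cannot put the modulus inside the expectation in Proposition
\ref{twopoint}, as $\bbE[|\cE(Z_\gep(x))|]$ is of order $\gep^{-\beta^2/2}$.
The next lemma shows that we can do so once the scales which are not seen by
the truncation have been removed. It is the reason for introducing the noise.

\begin{lemma}\label{decouple}
Let $x,y\in I$, $s\le j,l\le n$, and
$\cS:=\{Q_k(x):k\le j\}\cup\{Q_k(y):k\le l\}$. There is a complex linear
combination $R$ of the variables $N_Q$ such that, for every bounded measurable
function $F$ of $(w_Q)_{Q\in\cS}$,
\[
 \Big|\bbE\Big[\cE(Z_\gep(x))\,\overline{\cE(Z_\gep(y))}\,F\Big]\Big|
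 \le C\,\bbE\Big[\big|\cE(Z_j(x))\,\cE(Z_l(y))\,\cE(R)\,F\big|\Big].
\]
Moreover $\bbE[|R|^2]\le C_0(j+l+2)/\sigma^2$, where $C_0$ does not depend on
$\sigma$.
\end{lemma}

\begin{proof}
The weight $w_Q$ is a function of $U_Q:=\Re Z_Q+\sigma N_Q$. Set
\[
 G:=Z_\gep(x)+\overline{Z_\gep(y)},\qquad G_0:=Z_j(x)+\overline{Z_l(y)},\qquad
 c_Q:=\bbE[(G-G_0)\Re Z_Q].
\]
We claim that $c_Q=O(1)$ for $Q\in\cS$. By symmetry, take $Q=Q_k(x)$ with
$k\le j$. Then $c_Q$ is a linear combination, with coefficients of modulus at
most $|\bg|^2$, of
\[
 \bbE\big[(X_\gep(x)-X_j(x))X_k(x)\big]\qquad\text{and}\qquad
 \bbE\big[(X_\gep(y)-X_l(y))X_k(x)\big].
\]
By \eqref{tree}, the first quantity is $O(1)$ because $k\le j$, and the second
is $O(1)$ because $l\ge s$. Hence
\[
 R:=\frac1\sigma\sum_{Q\in\cS}c_QN_Q
\]
satisfies the required variance bound. By construction,
$\bbE[(G_0+R)U_Q]=\bbE[GU_Q]$ for every $Q\in\cS$. As $R$ is independent of
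$G_0$, Lemma \ref{samecov} yields
\begin{equation}\label{exact}
 \bbE[\cE(G)F]=\bbE[\cE(G_0)\cE(R)F].
\end{equation}
Finally, by \eqref{wick} and \eqref{tree},
\[
 \cE(Z_\gep(x))\overline{\cE(Z_\gep(y))}=2^{|\bg|^2s+O(1)}\cE(G),\qquad
 \cE(Z_j(x))\overline{\cE(Z_l(y))}=2^{|\bg|^2s+O(1)}\cE(G_0).
\]
It remains to insert these identities in \eqref{exact} and take the modulus.
\end{proof}

\subsection{Proof of Proposition \ref{twopoint}}

Choose $\sigma$ so large that $e^{C_0/\sigma^2}\le2^{\delta/2}$. Fix $x\ne y$
and write, for $z\in\{x,y\}$,
\[
 \chi_n(z)=\sum_{j=s}^n\Delta_j(z),\qquad \Delta_s:=\chi_s,\qquad
 \Delta_j:=\chi_j-\chi_{j-1}\quad(j>s).
\]
The expectation to be bounded is $\sum_{j,l=s}^nT_{j,l}$, where
\[
 T_{j,l}:=\bbE\Big[\cE(Z_\gep(x))\,\overline{\cE(Z_\gep(y))}\,
 \Delta_j(x)\Delta_l(y)\Big].
\]
Whenever $\Delta_j\ne0$ we have $|\Delta_j|=1$, $w_s\le h$ and $w_s\le w_j$.
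Therefore
\begin{equation}\label{chernoff}
 |\Delta_j|\le\Big(\frac h{w_s}\Big)^{1-p/2}\Big(\frac{w_j}{w_s}\Big)^{p-1}
 =h^{1-p/2}\,w_j^{p-1}\,w_s^{-p/2}.
\end{equation}
We apply Lemma \ref{decouple} with $F=\Delta_j(x)\Delta_l(y)$, and then use
\eqref{chernoff} and $|\cE(Z_j)|=2^{dj}m_j$. The noise being independent of
the field, we obtain
\begin{equation}\label{factor}
 |T_{j,l}|\le C\,h^{2-p}\,2^{d(j+l)}\;\bbE\big[e^{pW}\big]\;
 \bbE\big[|\cE(R)|\,e^{\sigma N^*}\big],
\end{equation}
where
\begin{align*}
 W&:=\log m_j(x)+\log m_l(y)-\tfrac12\log m_s(x)-\tfrac12\log m_s(y),\\
 N^*&:=(p-1)\big(N_j(x)+N_l(y)\big)-\tfrac p2\big(N_s(x)+N_s(y)\big).
\end{align*}

Let $t:=j+l-s$. By \eqref{tree}, the covariance matrix of
$(X_j(x),X_l(y),X_s(x),X_s(y))$ has all its entries equal to $s\log2+O(1)$,
except for the first two diagonal ones, which are $j\log2+O(1)$ and
$l\log2+O(1)$. The coefficients $(1,1,-\frac12,-\frac12)$ sum to one, so the
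corresponding linear combination has variance
\[
 \big(s+(j-s)+(l-s)\big)\log2+O(1)=t\log2+O(1).
\]
In view of \eqref{logm}, $W$ is of level $t$, and
$\bbE[e^{pW}]\le C2^{-(d+\delta)t}$ by \eqref{level}.

For the last factor in \eqref{factor}, note that $\mathrm{Var}(N^*)\le16$ and
$j+l\le2t$. The Cauchy--Schwarz inequality, \eqref{wick} and our choice of
$\sigma$ give
\[
 \bbE\big[|\cE(R)|\,e^{\sigma N^*}\big]
 \le e^{\frac12\bbE[|R|^2]+16\sigma^2}
 \le e^{C_0(t+1)/\sigma^2+16\sigma^2}\le C\,2^{\delta t/2}.
\]
Altogether $|T_{j,l}|\le Ch^{2-p}\,2^{ds-\delta t/2}$. Summing the two
geometric series,
\[
 \sum_{j,l=s}^n|T_{j,l}|\le Ch^{2-p}\,2^{(d-\delta/2)s}
 \le Ch^{2-p}\,|x-y|^{\delta/2-d},
\]
where the last step uses $2^s\le\sqrt d/|x-y|$ and $\delta<d$. \qed

\section{Proof of Theorems \ref{main} and \ref{distrib}}\label{secend}

Let $(\alpha,\beta)\in\cP_{\mathrm{sub}}$, and let $\bg$ be
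$(\alpha+i\beta,0)$ or $(\alpha,i\beta)$. In both cases $|\Re\bg|=|\alpha|$
and $|\Im\bg|=|\beta|$. We check that $\zeta_p(\bg)>0$ for some $p\in(1,2)$.
If $\alpha^2+\beta^2<d$, then $\zeta_2(\bg)=d-\alpha^2-\beta^2>0$ and any
$p<2$ close enough to $2$ will do. Otherwise $p:=\sqrt{2d}/|\alpha|$ lies in
$(1,2)$, and
\[
 \zeta_p(\bg)=\frac p2\Big[\big(\sqrt{2d}-|\alpha|\big)^2-\beta^2\Big]>0 .
\]
Theorem \ref{main} is now Theorem \ref{general} with $\cH=\bbC$ and test
function $\varrho f$.

\medskip

For Theorem \ref{distrib}, take $\cH=H^{-u}(\bbR^d)$ and let $M_\gep$ denote
either of the two random distributions. Since $u>d/2$, the weight
$(1+|\xi|^2)^{-u}$ is integrable, so the map sending $x$ to the Dirac mass
$\delta_x$ is bounded and continuous from $\bbR^d$ to $\cH$. Given
$\rho\in C^\infty_c(\cD)$, let $f(x):=\rho(x)\varrho(x)\delta_x$. Then
$M^{\bg}_\gep(f)$ is the distribution $\rho M_\gep$, which by Theorem
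\ref{general} converges in $\bbL_p(\bbP;H^{-u}(\bbR^d))$ to a limit that does
not depend on $\theta$. The space $H^{-u}_{\mathrm{loc}}(\cD)$ is a separable
Fr\'echet space whose topology is given by countably many seminorms
$T\mapsto\|\rho T\|_{H^{-u}}$. Hence $(M_\gep)$ is Cauchy in probability in
that space, and converges to a limit which does not depend on $\theta$. \qed

\appendix

\section{Proof of Lemma \ref{cov}}\label{appcov}

Assume that $r\ge r'$ and set $D:=|x-y|\vee r$. As $L$ is bounded on $J^2$, it
suffices to bound
\[
 \int\log\frac D{|v-v'|}\,\varphi(v)\psi(v')\,\dd v\,\dd v'
\]
from both sides. On the support of the integrand $|v-v'|\le(2A+1)D$, which
gives the lower bound. If $|x-y|\ge4Ar$, then $|v-v'|\ge D/2$ there, which
gives the upper bound. If instead $|x-y|<4Ar$, then $D\le4Ar$, and for every
$v'$,
\[
 \int\log\frac D{|v-v'|}\,\varphi(v)\,\dd v
 \le\log(4A)+Ar^{-d}\int_{|v-v'|\le r}\log\frac r{|v-v'|}\,\dd v .
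\]
By scaling, the right-hand side is a finite constant depending only on $A$ and
$d$. \qed

\end{document}
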